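\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark*}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\sumst}{\sideset{}{^*}\sum}

\title{The Bombieri--Vinogradov theorem with less than one logarithm at almost all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x^{\theta}\le Q\le x^{1/2}$ with $\theta>\frac13$. We estimate the sum in Vaughan's inequality at all scales $y\le x$ simultaneously, at the total cost of one factor $\log x$. It follows that at almost every scale this factor can be lowered to $(\log x)^{1/(3\theta)+\eps}$. The same holds in the Bombieri--Vinogradov theorem once the characters of small conductor are taken out. The proof uses an identity of Linnik type with smooth Barban--Vehov weights, whose factors have bounded moments. The main theorem is unconditional and effective.
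\end{abstract}

\section{Introduction}
We write
$$
\psi(y;q,a)=\sum_{\substack{n\le y\\ n\equiv a\ (q)}}\Lambda(n),\qquad \psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n),
$$
and $E(y;q)=\max_{(a,q)=1}|\psi(y;q,a)-y/\varphi(q)|$.

\begin{theorem*}[Bombieri--Vinogradov]
There is a constant $\kappa$ such that for $Q\le x^{1/2}$ and every $A>0$
$$
\sum_{q\le Q}\max_{y\le x}E(y;q)\ll_A x^{1/2}Q(\log x)^{\kappa}+\frac{x}{(\log x)^A}.
$$
\end{theorem*}

The second term comes from characters of small conductor. We are concerned with the first, where $\kappa=1$ is a natural barrier. Even with a smooth cutoff and the Riemann hypothesis, adding up the contributions of the zeros in absolute value costs one logarithm. Under the Riemann hypothesis one finds cancellation between zeros by averaging over $\log y$, as Cram\'er did \cite{Cr}. We obtain a saving of this kind with no hypothesis.

For a function $f$ on $[1,x]$ put
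$$
\|f\|_r=\left(\int_1^x\left|\frac{f(y)}{y^{1/2}}\right|^r\frac{dy}{y}\right)^{1/r}.
$$
This norm gives equal weight to every dyadic range of $y$. To set the small conductors aside, let
$$
E(y;q,Q_1)=\max_{(a,q)=1}\Biggl|\psi(y;q,a)-\frac1{\varphi(q)}\sum_{\substack{\chi\ (q)\\ \operatorname{cond}\chi\le Q_1}}\overline\chi(a)\psi(y,\chi)\Biggr|.
$$

\begin{theorem}[Bombieri--Vinogradov, all scales at once]\label{main}
Let $\frac13<\theta\le\frac12$ and $r>\frac{3\theta}{3\theta-1}$. For $x\ge4$, $x^\theta\le Q\le x^{1/2}$ and $Q_1\ge1$ we have
$$
\sum_{q\le Q}\|E(\cdot\,;q,Q_1)\|_r\ll_{\theta,r} Q\log x+\frac{x^{1/2}(\log x)^6}{Q_1}.
$$
\end{theorem}

With $Q_1=x^{1/6}$ the second term can be dropped. By the inequalities of Minkowski and Chebyshev, the set of $y\in[1,x]$ on which
$$
\sum_{q\le Q}E(y;q,Q_1)>V^{-1}y^{1/2}Q\log x
$$
then has logarithmic measure $O(V^r)$. So a full logarithm can occur only on a set of bounded measure. Moreover, for every small $\eps>0$,
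\begin{equation}\label{typical}
\sum_{q\le Q}E(y;q,Q_1)\le y^{1/2}Q(\log x)^{\frac1{3\theta}+\eps}
\end{equation}
for all $y\le x$ outside a set of logarithmic measure $O((\log x)^{1-\eps})$. The exponent $\frac1{3\theta}$ is less than $1$, and tends to $\frac23$ as $\theta\to\frac12$.

Restoring the small conductors with the Siegel--Walfisz theorem gives estimates for every $x$.

\begin{corollary}\label{every}
For $Q\le x^{1/2}$ and every $A>0$ we have
\begin{align}
\frac1x\int_1^x\sum_{q\le Q}E(y;q)\,dy&\ll_A x^{1/2}Q\log x+\frac{x}{(\log x)^A},\label{mean}\\
\sum_{q\le Q}\max_{y\le x}E(y;q)&\ll_A x^{1/2}Q\,(\log x)\log\frac{2x^{1/2}}{Q}+\frac{x}{(\log x)^A}.\label{max}
\end{align}
\end{corollary}

The classical argument \cite[Ch.~28]{Da} gives $\kappa=5$. The value $\frac52$ follows from work of Dress, Iwaniec and Tenenbaum \cite{DIT}, and Sedunova \cite{Se} reached $\kappa=2$ with the weights of Barban--Vehov \cite{BV} and Graham \cite{Gr}. For $Q$ within a power of $\log x$ of $x^{1/2}$, and without the maximum over $y$, Granville \cite{G} gives the factor $(\log x)(\log\log x)^{1/2}$. These proofs treat one scale at a time, by applying Cauchy's inequality to a bilinear form. Corollary \ref{every} differs from Granville's estimate essentially by powers of $\log\log x$. The new feature of Theorem \ref{main} is the summability over scales, in a power range of $Q$, which leads to \eqref{typical}.

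\begin{remark*}
We have not been able to go below one logarithm at every scale, or to reach the exponent $\frac12$ that square-root cancellation predicts for $\psi(y,\chi)$. Nothing here applies to moduli beyond $x^{1/2}$.
\end{remark*}

Theorem \ref{main} rests on the following form of Vaughan's inequality. The star restricts a sum to primitive characters.

\begin{proposition}[Vaughan's inequality, all scales at once]\label{vaughan}
For $\theta$, $r$, $x$ and $Q$ as in Theorem \ref{main} we have
$$
S(Q):=\sum_{1<q\le Q}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\|\psi(\cdot,\chi)\|_r\ll_{\theta,r} Q^2\log x .
$$
\end{proposition}

We deduce it by the Hausdorff--Young inequality from a moment estimate of order $p>1$. The Dirichlet polynomial in that estimate may be much longer than $Q^2$.

\begin{proposition}\label{moment}
Let $1<p\le2$, $0<\eps\le1$, $Q\ge2$ and $1\le x\le Q^{3/p-\eps}$. There is a Dirichlet polynomial $P(s,\chi)=\sum_n c(n)\chi(n)n^{-s}$, with $c(n)=\Lambda(n)$ for $n\le x$, such that for all $T\ge1$
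$$
\sum_{1<q\le Q}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\int_{-T}^T|P(\tfrac12+it,\chi)|^p\,dt\ll_{p,\eps} Q^2T(\log Q)^p .
$$
\end{proposition}

Our identity for $\Lambda$ is a weighted variant of those of Linnik and Heath-Brown \cite{HB2}. Sieve weights were used to save logarithms in Vaughan's identity in \cite{Se}, following Helfgott, and by Srivastav \cite{Sr}. We handle smooth weights by the Fourier method of Green and Tao \cite[App.~D]{GT}; their higher moments are studied in \cite{GKM}. The reflection of long sums follows Ramachandra \cite{Ra}. Estimates like Proposition \ref{moment} with a loss of $Q^\eps$ are related to density theorems such as \cite{HB1}, and the use of a mollifier to keep the exact logarithm goes back to Selberg \cite{Sel}.

\subsection{Effectivity}
The constants in Theorem \ref{main} and in both propositions are effective. If all prime factors of $q$ exceed $Q_1$, only the principal character is removed in $E(y;q,Q_1)$. For such moduli Theorem \ref{main} is thus an effective bound for the usual discrepancy.

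A recent preprint \cite{OA} proves that no Dirichlet $L$-function vanishes in $\Re s>\frac78$. We use this only in the next statement, where we keep it as a hypothesis.

\begin{corollary}\label{half}
Suppose that no Dirichlet $L$-function vanishes in $\Re s>\frac78$. Let $\frac38<\theta\le\frac12$, and let $r$, $x$, $Q$ be as in Theorem \ref{main}. Then, with an effective constant,
$$
\sum_{q\le Q}\|E(\cdot\,;q)\|_r\ll_{\theta,r}Q\log x .
$$
In particular \eqref{typical} holds with $E(y;q)$ in place of $E(y;q,Q_1)$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

\subsection*{Auxiliary lemmas}
Fix a smooth function $g:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $D\ge e$ and $\LL=\log D$. Denote by $\delta$ the identity for Dirichlet convolution, and put
$$
\lambda(d)=\mu(d)\,g\Bigl(\frac{\log d}{\LL}\Bigr),\qquad u=\delta-\lambda*1,\qquad v=\frac{\lambda*\log}{\LL}.
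$$

\begin{lemma}[Weighted Linnik identity]\label{identity}
We have $u(n)=0$ for $n\le D$. For every integer $J\ge1$ and $n\le D^J$,
$$
\Lambda(n)=\LL\sum_{0\le j<J}(v*u^{*j})(n).
$$
\end{lemma}

\begin{proof}
The first claim holds because $\lambda(d)=\mu(d)$ for $d\le D$. Since $\log=1*\Lambda$, we have $\LL v=\Lambda*(\delta-u)$. The right-hand side therefore telescopes to $\Lambda-\Lambda*u^{*J}$, and $u^{*J}$ vanishes up to $D^J$.
\end{proof}

For a finitely supported function $f$ and an integer $k\ge1$ set
$$
[f]_k=\Bigl(\sum_n\frac{|f^{*k}(n)|^2}{n}\Bigr)^{1/2k}.
$$
This is the $L^{2k}$ norm of $\sum_n f(n)z(n)n^{-1/2}$, where $z$ is completely multiplicative and its values at the primes are independent and uniform on the unit circle. Hence the inequalities of Minkowski and H\"older apply to it. Also $|f|\le h$ implies $[f]_k\le[h]_k$.

For a smooth compactly supported function $F$ on $\mathbb R^2$ define
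$$
f_F(n)=\sum_{dm=n}\mu(d)F\Bigl(\frac{\log d}{\LL},\frac{\log m}{\LL}\Bigr).
$$
We normalize the Fourier transform by $F(\alpha,\beta)=\int_{\mathbb R^2}\widehat F(\xi)e^{i\alpha\xi_1+i\beta\xi_2}\,d\xi$.

\begin{lemma}\label{weights}
Let $F$ be supported in $[-1,C]^2$, where $C\ge1$. For some $c=c(k)$ we have, uniformly in $D$,
$$
[f_F]_k\ll_{k,C}\int_{\mathbb R^2}|\widehat F(\xi)|\,(1+|\xi_1-\xi_2|)^{c}\,d\xi .
$$
\end{lemma}

\begin{proof}
In this proof $\ell$ denotes a prime. The function $f_F$ is supported on $n\le Z=D^{2C}$, and
$$
f_F(n)=\int_{\mathbb R^2}\widehat F(\xi)\,n^{i\xi_2/\LL}\prod_{\ell\mid n}\bigl(1-\ell^{\,i(\xi_1-\xi_2)/\LL}\bigr)\,d\xi .
$$
With $\tau=1+|\xi_1-\xi_2|$, the product is bounded in absolute value by
$$
m_\tau(n)=\prod_{\ell\mid n}\min\Bigl(2,\frac{\tau\log \ell}{\LL}\Bigr).
$$
By Minkowski's inequality it suffices to show that $[m_\tau 1_{[1,Z]}]_k\ll\tau^c$. For $j\ge1$ we have $m_\tau^{*k}(\ell^j)\le (j+1)^k2^km_\tau(\ell)$. Since $m_\tau(\ell)\le2$, it follows that
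$$
[m_\tau 1_{[1,Z]}]_k^{2k}\le\prod_{\ell\le Z}\sum_{j\ge0}\frac{m_\tau^{*k}(\ell^j)^2}{\ell^j}\le\exp\Bigl(O_k\Bigl(\sum_{\ell\le Z}\frac{m_\tau(\ell)}{\ell}\Bigr)\Bigr).
$$
By Mertens' estimates, the primes $\ell<D^{1/\tau}$ contribute $O(1)$ to the last sum, and the others contribute at most $2\log\tau+O_C(1)$.
\end{proof}

\begin{lemma}[Gallagher; see {\cite[Theorem 7.1]{Mo}}]\label{sieve}
For $Q,T\ge1$ and any complex numbers $a_n$,
$$
\sum_{q\le Q}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\int_{-T}^T\Bigl|\sum_{n\le N}a_n\chi(n)n^{-it}\Bigr|^2dt\ll(N+Q^2T)\sum_{n\le N}|a_n|^2 .
$$
\end{lemma}

For smaller conductors we use Vaughan's original inequality \cite{Va}, \cite[Ch.~28]{Da}. For $Y\ge2$ and $U\ge1$ it states that
\begin{equation}\label{classical}
\sum_{q\le U}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\max_{y\le Y}|\psi(y,\chi)|\ll\bigl(Y+Y^{5/6}U+Y^{1/2}U^2\bigr)(\log YU)^4 .
\end{equation}

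\subsection*{Proof of Proposition \ref{moment}}
All implied constants may depend on $p$ and $\eps$. Put
$$
\eta=\eps/32,\qquad D=Q^\eta,\qquad J=\lceil 3/\eta\rceil,\qquad X=xD^{2\eta J}.
$$
We may assume that $D\ge e$, as the claim is trivial for bounded $Q$. We have $x\le D^J$ and
\begin{equation}\label{length}
X\le xQ^{8\eta}\le Q^{3/p}D^{-24}.
\end{equation}

The function $w(\alpha)=g(\alpha+1)-g(\alpha+2)$ is supported in $[-1,1]$, and $\sum_{i\ge0}w(\alpha-i)=1$ for $\alpha\ge0$. Let $u_i$ and $v_i$ be the products of $u(n)$ and $v(n)$ with $w\bigl(\frac{\log n}{\eta\LL}-i\bigr)$. They are supported in $[N_iD^{-2\eta},N_i]$, where $N_i=D^{\eta(i+1)}$. Define
\begin{equation}\label{defc}
c=\LL\sum_{0\le j<J}\ \sum_{N_{i_0}\cdots N_{i_j}\le X}v_{i_0}*u_{i_1}*\dots*u_{i_j}.
\end{equation}
The omitted tuples $(i_0,\dots,i_j)$ contribute only to $n>x$. Thus $c(n)=\Lambda(n)$ for $n\le x$, by Lemma \ref{identity}. The number of terms in \eqref{defc} is $O(1)$.

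We have $u_0=0$, $u_i=-f_{F_i}$ for $i\ge1$, and $v_i=f_{\beta F_i}$ for $i\ge0$, where
$$
F_i(\alpha,\beta)=g(\alpha)\,g(1-\alpha)\,g(1-\beta)\,w\Bigl(\frac{\alpha+\beta}{\eta}-i\Bigr).
$$
So each nonzero factor in \eqref{defc} is some $f_F$, with $F$ in a finite list that depends only on $\eps$. By Lemma \ref{weights}, each satisfies $[f_F]_k\ll_k1$.

Fix $T\ge1$ and put $R=Q^2T$. Write $s=\frac12+it$ and
$$
M_\nu(G)=\Biggl(\frac1R\sum_{1<q\le Q}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\int_{-T}^T|G(s,\chi)|^\nu dt\Biggr)^{1/\nu}.
$$
This is an $L^\nu$ norm on a space of total mass at most $2$. Let $A_F(s,\chi)=\sum_nf_F(n)\chi(n)n^{-s}$. Each term of \eqref{defc} gives a product $A_0\cdots A_j$ of such polynomials, and it is enough to prove that
\begin{equation}\label{goal}
M_p(A_0\cdots A_j)\ll1 .
\end{equation}

If $T>QD^{-24}$, then $X\le R$ by \eqref{length}. Let $f_0,\dots,f_j$ be the coefficients of $A_0,\dots,A_j$. Lemma \ref{sieve} and H\"older's inequality give
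$$
M_2(A_0\cdots A_j)\ll[f_0*\dots*f_j]_1\le\prod_l[f_l]_{j+1}\ll1,
$$
which implies \eqref{goal}. From now on we assume that $T\le QD^{-24}$, and we estimate the factors one at a time.

\subsubsection*{Short factors}
If $f_F$ is supported on $n\le R^{1/k}$, then Lemma \ref{sieve} applied to $A_F^k$ gives
\begin{equation}\label{short}
M_{2k}(A_F)\ll[f_F]_k .
\end{equation}

\subsubsection*{Long factors}
Let $A_F$ be one of our factors, with $N_i>R^{1/3}$. We show that
\begin{equation}\label{long}
M_6(A_F)\ll1 .
\end{equation}
Put $Y=R^{1/3}D^{-3}$. On the support of $F$ we have $\alpha\le2$ and $D^\beta\ge N_iD^{-2\eta-2}\ge Y$. The assumption on $T$ is equivalent to
\begin{equation}\label{room}
Y^2\ge QTD^2 .
\end{equation}

For a primitive character $\chi$ of conductor $q>1$, the function $L(z,\chi)$ is entire and $L(z,\chi)=\mathcal X(z,\chi)L(1-z,\overline\chi)$. The factor $\mathcal X$ is holomorphic in $\Re z<1$ and has modulus $1$ on $\Re z=\frac12$. For $\frac12-B\le\Re z\le\frac12$ it is $O_B\bigl((q(1+|\Im z|))^{1/2-\Re z}\bigr)$.

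Fix $d\le D^2$. Let $W(y)=F\bigl(\frac{\log d}{\LL},\frac{\log y}{\LL}\bigr)$, with Mellin transform $\widetilde W$. For $B\ge1$, Mellin inversion and the functional equation give
\begin{equation}\label{reflect}
\sum_m\frac{\chi(m)}{m^s}W(m)=\frac1{2\pi i}\int_{(-B)}\widetilde W(z)\,\mathcal X(s+z,\chi)\sum_{h\ge1}\frac{\overline\chi(h)}{h^{1-s-z}}\,dz .
\end{equation}
On this line $\widetilde W(z)\ll_{B}\LL Y^{-B}(1+|z|)^{-B-2}$, by partial integration.

Define $h_0$ by $D^{h_0+2}=Y$, so that $0\le h_0\le1/\eta$. The weight $g_1(h)=g\bigl(\frac{\log h}{\LL}-h_0\bigr)$ equals $1$ for $h\le Y/D$ and vanishes for $h\ge Y$. By \eqref{room}, inserting it into \eqref{reflect} produces an error
$$
\ll_B\LL\,Y^{-B}(QT)^B(Y/D)^{1/2-B}\le\LL\,Y^{1/2}D^{-B}.
$$
We choose $B=3/\eta$, so that this is $O(Q^{-1})$. The sum over $h$ is now finite, and we move the contour to $\Re z=0$, where we write $z=-i\xi_2/\LL$. We multiply by $\mu(d)\chi(d)d^{-s}$ and by the redundant factor $g\bigl(\frac{\log d}{\LL}-1\bigr)$, and sum over $d$. Fourier inversion in the first variable of $F$ then gives
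$$
A_F(s,\chi)=\int_{\mathbb R^2}\widehat F(\xi)\,\mathcal X\Bigl(s-\frac{i\xi_2}{\LL},\chi\Bigr)\,G_{\xi_1}(s,\chi)\,\overline{H_{\xi_2}(s,\chi)}\,d\xi+O(1),
$$
where
$$
G_{\xi_1}=\sum_d\mu(d)\,g\Bigl(\frac{\log d}{\LL}-1\Bigr)\frac{\chi(d)}{d^{\,s-i\xi_1/\LL}},\qquad H_{\xi_2}=\sum_hg_1(h)\frac{\chi(h)}{h^{s-i\xi_2/\LL}}.
$$

Taking absolute values removes both $\mathcal X$ and the complex conjugation. This restores the sieve structure, because $G_{\xi_1}H_{\xi_2}=A_{K_\xi}$ with
$$
K_\xi(\alpha,\beta)=g(\alpha-1)\,g(1-\alpha)\,g(\beta-h_0)\,g(1-\beta)\,e^{i\alpha\xi_1+i\beta\xi_2}.
$$
The function $f_{K_\xi}$ is supported on $n\le D^3Y=R^{1/3}$. Its weight has Fourier transform equal to a translate of $\widehat K_0$, which decays rapidly, uniformly in $h_0$. So \eqref{short} and Lemma \ref{weights} give
$$
M_6(A_{K_\xi})\ll(1+|\xi_1|+|\xi_2|)^{c(3)}.
$$
Since $\widehat F$ decays rapidly, \eqref{long} follows by Minkowski's inequality.

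\subsubsection*{Combining the factors}
For the factor $A_l$ put
$$
\tau_l=\frac{\log R}{\log N_{i_l}},\qquad k_l=\max(3,\lfloor\tau_l\rfloor).
$$
Since $R\le Q^3$ and $N_{i_l}\ge D^\eta$, the integers $k_l$ are bounded in terms of $\eps$. We have $M_{2k_l}(A_l)\ll1$, by \eqref{short} if $\tau_l\ge3$ and by \eqref{long} otherwise. In both cases $k_l\ge\frac34\tau_l$. Hence, by \eqref{length},
$$
\sum_l\frac1{2k_l}\le\frac23\cdot\frac{\log X}{\log R}\le\frac{\log X}{3\log Q}\le\frac1p .
$$
H\"older's inequality now gives \eqref{goal}. \qed

\subsection*{Proof of Proposition \ref{vaughan}}
Define $p$ by $\frac1p+\frac1r=1$. The condition on $r$ says that $1<p<3\theta$. As $x\le Q^{1/\theta}$, Proposition \ref{moment} applies for some $\eps>0$.

The function
$$
b\longmapsto e^{-b/2}\sum_{n\le e^b}c(n)\chi(n)
$$
lies in $L^1(\mathbb R)\cap L^2(\mathbb R)$ and equals $e^{-b/2}\psi(e^b,\chi)$ for $e^b\le x$. Its Fourier transform at $t$ is $P(s,\chi)/s$, where $s=\frac12+it$. The Hausdorff--Young inequality therefore gives
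$$
\|\psi(\cdot,\chi)\|_r^p\ll\int_{-\infty}^\infty\frac{|P(s,\chi)|^p}{|s|^p}\,dt .
$$
We split the integral dyadically and use $p>1$ to get
$$
\sum_{1<q\le Q}\frac q{\varphi(q)}\sumst_{\chi\,(q)}\|\psi(\cdot,\chi)\|_r^p\ll Q^2(\log x)^p\sum_{j\ge0}2^{j(1-p)}\ll Q^2(\log x)^p .
$$
The total weight of the characters is at most $Q^2$, so H\"older's inequality gives $S(Q)\ll Q^2\log x$. \qed

\subsection*{Completion of the proof}
If $\chi$ modulo $q$ is induced by $\chi^*$, then $|\psi(y,\chi)-\psi(y,\chi^*)|\le\omega(q)\log y$. Since $\|\log\|_r\ll1$, passing to primitive characters costs $O(Q\log x)$ in total. Group the conductors $d>Q_1$ into ranges $U/2<d\le U$ with $U=Q/2^j$. In such a range
$$
\sum_{\substack{q\le Q\\ d\mid q}}\frac1{\varphi(q)}\ll\frac{j+1}{\varphi(d)}\ll\frac{j+1}{U}\cdot\frac d{\varphi(d)}.
$$
Hence, by orthogonality,
\begin{equation}\label{reduction}
\sum_{q\le Q}\|E(\cdot\,;q,Q_1)\|_r\ll Q\log x+\sum_{\substack{j\ge0\\ U=Q/2^j>Q_1}}\frac{j+1}{U}\,S(U).
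\end{equation}

Choose $\theta'\in(\frac13,\theta)$ with $r>\frac{3\theta'}{3\theta'-1}$. By Proposition \ref{vaughan}, the terms with $U\ge x^{\theta'}$ contribute $O(Q\log x)$. For the others we split the range of $y$ dyadically and apply \eqref{classical}, which gives
$$
S(U)\ll\bigl(x^{1/2}+x^{1/3}U+U^2\bigr)(\log x)^5 .
$$
These terms contribute $O\bigl(x^{1/2}(\log x)^6/Q_1+x^{\theta'}(\log x)^7\bigr)$. Since $x^{\theta'}(\log x)^7\ll Q$, Theorem \ref{main} follows. \qed

\subsection*{Proof of the corollaries}
Let $\psi'(y,\chi)=\psi(y,\chi)-y$ if $\chi$ is principal, and $\psi'(y,\chi)=\psi(y,\chi)$ otherwise. As in \eqref{reduction}, replacing $E(y;q,Q_1)$ by $E(y;q)$ in Theorem \ref{main} costs $O(Q\log x+\Sigma)$, where
$$
\Sigma=(\log x)\sum_{d\le Q_1}\frac1{\varphi(d)}\sumst_{\chi\,(d)}\|\psi'(\cdot,\chi)\|_r .
$$

For Corollary \ref{every} we may assume that $x$ is large and $Q\ge x^{2/5}$. Take $\theta=\frac25$, $r=7$ and $Q_1=(\log x)^{A+6}$. The Siegel--Walfisz theorem gives $\Sigma\ll x^{1/2}(\log x)^{-A}$. Then \eqref{mean} follows, since $\int_1^x|f(y)|\,dy\ll x^{3/2}\|f\|_r$.

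For \eqref{max} put $\Delta=Qx^{-1/2}$ and $\widetilde f(y)=\Delta^{-1}\int_0^\Delta f(ye^b)\,db$. By monotonicity,
$$
\widetilde\psi(ye^{-\Delta};q,a)\le\psi(y;q,a)\le\widetilde\psi(y;q,a).
$$
So we may smooth both $\psi(y;q,a)$ and its main term, at a total cost $O(\Delta x\log x)=O(x^{1/2}Q\log x)$. The conductors up to $x^{3/8}$ contribute $O(x(\log x)^{-A})$, by the Siegel--Walfisz theorem and \eqref{classical}. For $U>x^{3/8}$ apply Proposition \ref{moment} with $p=\frac{11}{10}$, and with $ex$ and $U$ in place of $x$ and $Q$. For $y\le x$ we have
$$
\widetilde\psi(y,\chi)=\frac1{2\pi}\int_{-\infty}^{\infty}P(s,\chi)\,y^s\,\frac{e^{\Delta s}-1}{\Delta s^2}\,dt,
$$
and the last fraction is $O\bigl(\min(|s|^{-1},\Delta^{-1}|s|^{-2})\bigr)$. H\"older's inequality on dyadic ranges of $t$ gives
$$
\sum_{1<d\le U}\frac d{\varphi(d)}\sumst_{\chi\,(d)}\max_{y\le x}|\widetilde\psi(y,\chi)|\ll U^2x^{1/2}(\log x)\log\frac2\Delta .
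$$
Summing over $U$ with the weights in \eqref{reduction} proves \eqref{max}.

For Corollary \ref{half} take $Q_1=x^{1/8}$, so that the second term in Theorem \ref{main} is $O(Q)$. All nontrivial zeros $\beta+i\gamma$ now satisfy $\frac18\le\beta\le\frac78$. For primitive $\chi$ of conductor at most $Q_1$ and $1\le y\le x$, the explicit formula \cite[Ch.~17, 19]{Da} gives
$$
\frac{|\psi'(y,\chi)|}{y^{1/2}}\ll\sum_{\beta\ge1/2,\ |\gamma|\le x}\frac{x^{\beta-1/2}}{1+|\gamma|}+(\log x)^2 .
$$
Let $\frac12\le\sigma\le1$ and $T\ge2$. By \cite[Theorem 12.2]{Mo}, the primitive characters of conductor at most $U$ have together
$$
\ll(U^2T)^{3(1-\sigma)/(2-\sigma)}(\log UT)^{14}
$$
zeros with $\beta\ge\sigma$ and $|\gamma|\le T$. The exponent of $T$ here is at most $1$. Thus for $U\le Q_1$
$$
\sum_{d\le U}\ \sumst_{\chi\,(d)}\|\psi'(\cdot,\chi)\|_r\ll(\log x)^{17}\max_{\frac12\le\sigma\le\frac78}x^{\sigma-\frac12}U^{6(1-\sigma)}= x^{3/8}U^{3/4}(\log x)^{17}.
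$$
It follows that $\Sigma\ll x^{3/8}(\log x)^{19}\ll Q$, which completes the proof. \qed

\end{document}
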